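# Resonances in the wonderful asymptotics of matrix coefficient $D$-modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben-Zvi and Ganev compare the asymptotics of matrix coefficient $D$-modules on a semisimple group with Beilinson–Bernstein localization on the horocycle space. We determine exactly when the two functors agree, for every quasi-affine spherical homogeneous space and along every boundary stratum. For an arbitrary representation, the kernel of the comparison map is killed by squarefree products of shifted spherical coroots, and no factor can be omitted. Verdier specialization commutes with localization at an infinitesimal character if and only if that character is non-resonant. In that case no holonomicity is needed, and the result holds for all derived functors. At resonant characters the identification fails, already for $\mathrm{SL}_2$. The main step is to compute the polar divisor of a formal wave operator.

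## 1. Introduction

Near infinity, a reductive group or symmetric space is approximated by its horocycle space. This paper asks when the differential equations attached to a representation are approximated by the corresponding equations on the horocycle space. The answer is given by an arrangement of hyperplanes attached to the spherical roots.

### 1.1. Localization and its asymptotics

Let $G$ be a connected complex reductive group, and let $\mathfrak Z$ be the center of $U\mathfrak g$. For a smooth $G$-variety $X$ and a $\mathfrak g$-module $M$, put
$$\mathrm{Loc}_XM=\mathcal D_X\otimes_{U\mathfrak g}M .$$
In the *group case*, $X$ is a semisimple group and $G=X\times X$. The Vinberg semigroup then degenerates $X$ to the horocycle space $Y$, and $\mathrm{Loc}_Y$ is doubled Beilinson–Bernstein localization. The main theorem of [BG] states that $\mathrm{Loc}_XM$ has a natural filtration whose associated graded $\mathrm{Asymp}(\mathrm{Loc}_XM)$ is $\mathrm{Loc}_YM$. It also states that this is the Verdier specialization when $\mathrm{Loc}_XM$ is holonomic.

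These identifications require a hypothesis. The filtration in [BG, §3.3] is defined by the spaces $(D_X)_{\le\lambda}\otimes_{U\mathfrak g}M$, which need not inject into $D_X\otimes_{U\mathfrak g}M$. The argument there correctly computes the special fiber of localization along the Vinberg family. For the associated graded, it gives only a surjection from $\mathrm{Loc}_YM$. Section 5.3 exhibits a Harish-Chandra module with $\mathrm{Loc}_XM=0$ and $\mathrm{Loc}_YM\neq0$, so no other choice of filtration removes the difficulty.

### 1.2. The exact defect

Let $X$ be the open orbit in a normal affine spherical $G$-variety. Every quasi-affine spherical homogeneous space is of this form. Let $\Lambda$ be its weight lattice, and put $\mathfrak a^*=\Lambda\otimes\mathbb C$ and $R=\mathbb C[\mathfrak a^*]$. Let $\Phi\supset\Phi^+\supset\Sigma$ be the roots, positive roots and simple roots of $X$, in Knop's normalization (§2.1). For $\gamma\in\Phi$ put
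$$x_\gamma(\lambda)=\frac{2(\lambda+\rho,\gamma)}{(\gamma,\gamma)},\qquad H_{\gamma,n}=\{x_\gamma=n\}\subset\mathfrak a^* .$$
The Weyl group $W$ of $\Phi$ acts on $\mathfrak a^*$, and hence on $R$, by $s_\gamma\cdot\lambda=\lambda-x_\gamma(\lambda)\gamma$. In the group case, $\Phi$ is the usual root system of $X$ and $x_\gamma(\lambda)=\langle\lambda+\rho,\gamma^\vee\rangle$.

A subset $I\subset\Sigma$ determines a subsystem $\Phi_I$, its Weyl group $W_I$, and a boundary degeneration $X_I$, with $X_\Sigma=X$ and $X_\emptyset=Y$. There is a canonical surjection
$$\kappa_M:\mathrm{Loc}_{X_I}M\longrightarrow\mathrm{Asymp}_I(\mathrm{Loc}_XM).$$
The algebra $Z_I=R^{W_I}$ of invariant differential operators on $X_I$ acts on the source by right multiplication. If $M$ is $\mathfrak Z$-finite, the source is the sum of its generalized eigensheaves $(\mathrm{Loc}_{X_I}M)_c$, indexed by $W_I$-orbits $c\subset\mathfrak a^*$. The *resonance factors* for $I$ are
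$$x_\gamma-n,\qquad\gamma\in\Phi^+\setminus\Phi_I,\quad n\in\mathbb Z_{>0}.$$

**Theorem A** (Propositions 5.1 and 5.3).

1. *For every $\mathfrak g$-module $M$, each section of $\ker\kappa_M$ is killed by a $W_I$-invariant product of distinct resonance factors.*
2. *Let $q_c$ be the product of the resonance factors that vanish somewhere on the orbit $c$. An element of $Z_I$ kills $\ker\kappa_M\cap(\mathrm{Loc}_{X_I}M)_c$ for every $\mathfrak Z$-finite $M$ if and only if it is divisible by $q_c$. It suffices to test modules of finite length with $\mathrm{Loc}_XM$ holonomic.*

In the group case, the Beilinson–Bernstein localization with exponent $\lambda$ therefore survives in the asymptotics of every module exactly when the Verma module of highest weight $\lambda$ is simple.

### 1.3. Specialization at infinity

Choose $\eta\in\mathrm{Hom}(\Lambda,\mathbb Z)$ which vanishes on $I$ and is positive on $\Sigma\setminus I$. It defines a one-parameter degeneration of $X$ to $X_I$, with nearby cycles functor $\Psi_\eta$. For an adjoint group, with $\eta=1$ on $\Sigma\setminus I$, this is Verdier specialization along a stratum of the wonderful compactification, restricted to the open orbit of the normal bundle.

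**Theorem B** (Section 6). *Let $\chi$ be a character of $\mathfrak Z$, and let $M$ range over the finitely generated $\mathfrak g$-modules killed by a power of $\ker\chi$. The following are equivalent.*

- *(a) We have $x_\gamma(\lambda)\notin\mathbb Z\setminus\{0\}$ for every $\gamma\in\Phi\setminus\Phi_I$ and every highest weight $\lambda\in\mathfrak a^*$ with infinitesimal character $\chi$.*
- *(b) The map $\kappa_M$ is an isomorphism for every $M$.*
- *(c) For every $M$ and $i\geq 0$, the derived localization $L_i\mathrm{Loc}_XM$ is specializable, and $\Psi_\eta(L_i\mathrm{Loc}_XM)\cong L_i\mathrm{Loc}_{X_I}M$ naturally in $M$.*
- *(d) The modules $\Psi_\eta(\mathrm{Loc}_XM)$ and $\mathrm{Loc}_{X_I}M$ are isomorphic whenever $\mathrm{Loc}_XM$ is holonomic.*

Both theorems concern functors. We do not classify the individual modules with resonant infinitesimal character for which $\kappa_M$ happens to be injective.

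### 1.4. The wave operator

The varieties $X$ and $Y$ have the same open Borel orbit. On it, the two actions of $\mathfrak g$ are conjugate by a formal series $\Omega$ of differential operators, whose coefficients are rational functions on $\mathfrak a^*$. Theorems A and B rest on the following computation.

**Theorem C** (Proposition 3.1 and §4.3). *The poles of $\Omega$ are simple, and they are exactly the hyperplanes $H_{\gamma,n}$ with $\gamma\in\Phi^+$ and $n\in\mathbb Z_{>0}$.*

The difficult part is to show that all these poles occur. The proof involves no case-by-case analysis.

### 1.5. Relation to previous work

The closest work is [BG], whose framework we use. Li [Li] studies derived localization on spherical varieties and its regularity. The nearby cycles of character sheaves are expressed by integral transforms in [BFO, CY, GIT], and [ENV] relates nearby cycles to the Jacquet functor.

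The idea that non-resonance allows one to separate boundary values is classical [KO]. Expansions of matrix coefficients on real spherical spaces, with exponents controlled by Knop's center, are obtained in [GKKS]. Our recursion for $\Omega$ is that of the Harish-Chandra series, and we discard its apparent poles by a codimension count, as in Heckman–Opdam theory [HS].

In the group case, $\Omega$ is essentially the inverse Shapovalov form [Sh, ABRR], and Theorem C is known. For hyperbolic space, its residues are the conformally invariant powers of the Laplacian, and Proposition 4.2 follows the symbol computation for those operators [GZ]. The involution in §4.2 is modelled on Knop's Galois cover of the cotangent bundle [K2] and on the construction of the Gelfand–Graev action in [GK].

We have not found Theorem C for general spherical varieties in the literature, nor Theorems A and B even in the group case.

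## 2. Preliminaries

### 2.1. Spherical roots and invariant operators

Fix a Borel subgroup $B$ and a maximal torus $T\subset B$. Fix an invariant form that is positive definite on weights. Its Casimir element $C$ acts in highest weight $\lambda$ by $C(\lambda)=(\lambda,\lambda+2\rho)$.

Let $\overline X$ be a normal affine spherical variety with open orbit $X$, and write $\mathcal O(\overline X)=\bigoplus_{\lambda\in\Lambda^+}V_\lambda$. Call $\lambda+\mu-\nu$ a *tail* if $V_\nu\subset V_\lambda V_\mu$. We use two known results.

**(F1)** ([K3, Theorem 1.3 and §6], [ACF].) The tails generate a free monoid $Q^+=\mathbb N\Sigma$. The set $\Sigma$ is a basis of a reduced root system $\Phi$. Its Weyl group $W$ is the little Weyl group of $X$, and the linear action of $W$ preserves $\Lambda$ and the form. In particular, every $\sigma\in\Sigma$ is itself a tail.

**(F2)** ([K1, Theorem 6.5].) Taking eigenvalues on the $V_\lambda$ identifies the algebra of invariant differential operators on $X$ with $Z=R^W$.

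We write $\mu\le\lambda$ if $\lambda-\mu\in Q^+$. Fix $\nu_0\in\Lambda^+$ in the interior of the cone spanned by $\Lambda^+$. Tails are sums of positive roots of $G$, so $(\nu_0,\gamma)>0$ for all $\gamma\in\Phi^+$.

### 2.2. The big cell

The Rees algebra $\mathcal R=\bigoplus_{\mu\le\lambda}V_\mu t^\lambda$ is free over $\mathbb C[t^\sigma:\sigma\in\Sigma]$. Choose highest weight vectors $e^\lambda\in V_\lambda$ with $e^\lambda e^\mu=e^{\lambda+\mu}$. Let $P$ be the stabilizer of $\mathbb Ce^{\nu_0}$, and let $N$ be its unipotent radical. The roots of the Levi factor of $P$ are orthogonal to $\Lambda^+$, so $V_\lambda^N=\mathbb Ce^\lambda$.

Put $f=e^{\nu_0}t^{\nu_0}$. By the local structure theorem [BLV], the locus $f\neq0$ in $\mathrm{Spec}\,\mathcal R$ is the product of $N$ and its own quotient by $N$. The projection to $N$ is given by the degree zero functions $\xi f/f$, for $\xi\in\mathfrak g$. This locus is therefore
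$$X^\circ\times\mathbb A^\Sigma,\qquad X^\circ=N\times A,\qquad A=\mathrm{Spec}\,\mathbb C[\Lambda].$$
We call it the *chart*. The group $P$ acts only on the factor $X^\circ$, and $B$ is transitive on that factor.

Let $\mathbb V$ be the union of the $G$-translates of the chart. The map $\pi:\mathbb V\to\mathbb A^\Sigma$ is smooth with homogeneous fibers. We define $X_I$ as the fiber where $t^\sigma=1$ for $\sigma\in I$ and $t^\sigma=0$ otherwise. It is the open orbit in the corresponding fiber $\overline X_I$ of $\mathrm{Spec}\,\mathcal R$. The latter is an affine spherical variety with weight monoid $\Lambda^+$, and its tails generate $\mathbb NI$. All our constructions thus apply to $\overline X_I$, with the same big cell. By (F2), the invariant operators on $X_I$ form the algebra $Z_I$.

Grade $\mathcal O(X^\circ)=\bigoplus_{\mu\in\Lambda}e^\mu\mathcal O(N)$ by $\mu$. A function $f\in V_\lambda$ on $X$ is the sum of a term $\bar f$ of degree $\lambda$ and terms of degree $<\lambda$. The $\bar f$ form the subspace $\overline V_\lambda\subset\mathcal O(\overline Y)$, and $\mathcal O(X^\circ)=\mathcal O(\overline Y)[e^{-\nu_0}]$. The ring of differential operators on $X^\circ$ is
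$$\mathsf D=\bigoplus_{\mu\in\Lambda}e^\mu D(N)\otimes R,$$
where $r\in R$ acts on functions of degree $\lambda$ by $r(\lambda)$. A subscript $\mu$ will denote the component of degree $\mu$.

An element $\xi$ of $U\mathfrak g$ or of $Z$ preserves the filtration of $\mathcal O(\overline X)$. Hence it acts on the chart by a finite sum $\sum_{\beta\in Q^+}t^\beta\xi_{-\beta}$. We write $\xi^X$, $\xi^I$ and $\xi^Y=\xi_0$ for its actions on $X$, $X_I$ and $Y$. Likewise, $r^I\in\mathsf D$ is the invariant operator on $X_I$ attached to $r\in Z_I$.

Let $\mathfrak m\subset D(N)$ be the space of translation invariant operators without constant term. Each component of $r^I$ is invariant under $N$ and $T$, so
$$r^I\in r+\sum_{\beta>0}e^{-\beta}\,\mathfrak m\otimes R.\tag{2.1}$$

### 2.3. Localization in the family

Let $\mathcal D_\pi$ be the sheaf of relative differential operators on $\mathbb V$, and put $\mathcal N=\mathcal D_\pi\otimes_{U\mathfrak g}M$. Its restriction to $X_I$ is $\mathrm{Loc}_{X_I}M$.

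Filter the localization by the *images* of the spaces used in [BG]. The resulting Rees sheaf is $\mathcal N/\mathcal N_{\rm tors}$, where $\mathcal N_{\rm tors}$ consists of the sections killed by a monomial $t^\beta$. Accordingly we put
$$\mathrm{Asymp}_I(\mathrm{Loc}_XM)=(\mathcal N/\mathcal N_{\rm tors})|_{X_I},$$
and $\kappa_M$ is the quotient map. Its kernel is the image of $\mathcal N_{\rm tors}$.

## 3. The wave operator

### 3.1. Construction

Let $F$ be the fraction field of $R$, and put $\mathsf D_F=\bigoplus_\mu e^\mu D(N)\otimes F$. A homogeneous element $u$ is a rational function $u(\lambda)$ on $\mathfrak a^*$ with values in $e^\mu D(N)$. The product is
$$(uu')(\lambda)=u(\lambda+\deg u')\,u'(\lambda).\tag{3.1}$$
The order filtration extends to $\mathsf D_F$, with the order of a rational function equal to its degree. The associated graded ring is a commutative domain.

Let $\widehat{\mathsf D}$ be the ring of formal sums of homogeneous elements of $\mathsf D_F$ whose degrees lie in a finite union of sets $\mu-Q^+$. A series has order $\le k$, or vanishes along a hypersurface, if all its terms do. For $0\ne\beta\in\mathfrak a^*$, the polynomial
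$$\ell_\beta(\lambda)=C(\lambda)-C(\lambda-\beta)=2(\lambda+\rho,\beta)-(\beta,\beta)$$
has degree exactly one.

**Proposition 3.1.** *There is a unique $\Omega=1+\sum_{\beta>0}\Omega_{-\beta}\in\widehat{\mathsf D}$ with $C^X\Omega=\Omega C^Y$. It has the following properties.*

1. *We have $\xi^X\Omega=\Omega\xi^Y$ for all $\xi$ in $U\mathfrak g$ or $Z$.*
2. *Conjugation by $\Omega$ preserves order.*
3. *The poles of $\Omega_{-\beta}$ are at most simple, and lie on the hyperplanes $H_{\gamma,n}$ with $\gamma\in\Phi^+$, $n\in\mathbb Z_{>0}$ and $n\gamma\le\beta$.*

*Proof.* For $z\in Z$, the equation $z^X\Omega=\Omega z$ reads
$$\Omega_{-\beta}\cdot\big(z(\lambda)-z(\lambda-\beta)\big)=\sum_{0<\beta'\le\beta}z_{-\beta'}\,\Omega_{\beta'-\beta}.\tag{3.2}$$
For $z=C$, this determines $\Omega$ recursively.

(1) The centralizer of $C^Y$ in $\widehat{\mathsf D}$ is the part of degree zero. The element $\Omega^{-1}\xi^X\Omega$ lies in this centralizer, so it equals $\xi_0$.

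(2) Suppose a conjugate $C'=C^Y+\sum_{\beta>0}C'_{-\beta}$ of $C^X$ has order $\le2$ and no terms with $0<\mathrm{ht}\,\beta<j$. Then $u_j=\sum_{\mathrm{ht}\,\beta=j}C'_{-\beta}\ell_\beta^{-1}$ has order $\le1$, so $\mathrm{ad}\,u_j$ does not raise order. The conjugate $\exp(-u_j)\,C'\exp(u_j)$ has no terms with $0<\mathrm{ht}\,\beta\le j$. By uniqueness, $\Omega=\exp(u_1)\exp(u_2)\cdots$.

(3) Fix an irreducible hypersurface $H$. If some $z(\lambda)-z(\lambda-\beta)$ is not identically zero on $H$, then (3.2) shows that $\Omega_{-\beta}$ has no worse a pole along $H$ than the preceding terms.

Otherwise there is $w\in W$ with $w\cdot\lambda=\lambda-\beta$ on $H$. The linear part of $w$ then fixes a hyperplane, so $w=s_\gamma$ with $\gamma\in\Phi^+$, and $\beta=x_\gamma(\lambda)\gamma$ on $H$. Roots are primitive in $\mathbb Z\Sigma$. Hence $\beta=n\gamma$ and $H=H_{\gamma,n}$ with $n\in\mathbb Z_{>0}$. For a given $H$ this happens for at most one $\beta$, and division by $\ell_\beta$ then creates at most a simple pole. ∎

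### 3.2. The wave operator relative to a stratum

Fix $I$ and $\eta$ as in §1.3, and regard $\eta$ as an element of $Z_I$. Put
$$\Omega^{(j)}=\sum_{\eta(\beta)=j}\Omega_{-\beta}.$$
Then $\Omega_I:=\Omega^{(0)}$ is the wave operator of $\overline X_I$, so $r^I=\Omega_Ir\Omega_I^{-1}$ for $r\in Z_I$. Define
$$\Xi=\Omega\,\Omega_I^{-1}=\sum_{j\ge0}\Xi_j,\qquad\Xi_j=\Omega^{(j)}\Omega_I^{-1}.$$
We have $\Xi_0=1$ and
$$\xi^X\,\Xi=\Xi\,\xi^I\qquad(\xi\in U\mathfrak g\text{ or }\xi\in Z).\tag{3.3}$$
Let $q_j$ be the product of the resonance factors $x_\gamma-n$ with $n\,\eta(\gamma)\le j$. It lies in $Z_I$, because $W_I$ permutes $\Phi^+\setminus\Phi_I$ and fixes $\eta$.

Call a hyperplane an *$I$-wall* if it is parallel to $H_{\gamma,0}$ for some $\gamma\in\Phi_I$. The poles of $\Omega_I$ are $I$-walls.

**Lemma 3.2.** *Let $\varpi\in Z_I$ be irreducible, and suppose its zero set in $\mathfrak a^*$ contains no $I$-wall. If $u\in\mathsf D$ and $u\Omega_I$ vanishes along every component of this zero set, then $u\in\mathsf D\varpi^I$.*

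*Proof.* Choose a basis $\{h\}$ of $R$ over $Z_I$ that is homogeneous with respect to a fixed point of $W_I$. Define a linear map $\sharp:\mathsf D\to\mathsf D$ by
$$(a\,h\,r)^\sharp=a\,h\,r^I,\qquad a\in\mathbb C[\Lambda]\otimes D(N),\quad r\in Z_I.$$
By Proposition 3.1(2), the order of $r^I$ is $\deg r$. Nonzero elements of $\mathfrak m$ have positive order. So (2.1) shows that $\sharp$ is the identity modulo terms of lower polynomial degree in $R$. Hence $\sharp$ is bijective.

Write $u=v^\sharp$, and let $v_\mu$ be a component of $v$ of maximal degree. Since $(ahr)^\sharp\Omega_I=ah\,\Omega_Ir$, the component of $u\Omega_I$ of degree $\mu$ is $v_\mu$. Thus $v_\mu$ vanishes on the zero set of $\varpi$.

The map $\mathfrak a^*\to\mathfrak a^*/W_I$ is étale off the reflection hyperplanes, so $\varpi$ is squarefree in $R$. Therefore $v_\mu\in\mathsf D\varpi$ and $v_\mu^\sharp\in\mathsf D\varpi^I$. Subtract $v_\mu^\sharp$ from $u$, and conclude by induction on the number of components of $v$. ∎

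**Proposition 3.3.** *The series $\Xi_j\,q_j^I$ lies in $\mathsf D$.*

*Proof.* Put
$$b(y)=\prod_{\eta'\in W\eta}(y-\eta')=\sum_ky^kz_k\in Z[y],\qquad b_j=b(\eta-j)\in Z_I.$$
The operator $\Delta=\sum_k\eta^kz_k^X$ lies in $\mathsf D$. Write $\Delta^{(i)}$ for its part of $\eta$-degree $-i$. Then $\Delta^{(0)}=b(\eta)^I=0$. By (3.3), we have $\Delta\Xi=\sum_k\eta^k\,\Xi\,z_k^I$. In $\eta$-degree $-j$ this says
$$\Xi_j\,b_j^I=\sum_{i=1}^j\Delta^{(i)}\,\Xi_{j-i}.$$
By induction, $\Xi_j(b_1\cdots b_j)^I\in\mathsf D$.

For $j\geq1$, the polynomial $b_j$ is nonzero and vanishes on no $I$-wall. Indeed, the factor with $\eta'=\eta$ is $-j$. For $\eta'\ne\eta$, the linear parts of $\eta$ and $\eta'$ are distinct and have equal length. Their difference therefore cannot be orthogonal to $\eta$, whereas $\gamma^\vee$ is orthogonal to $\eta$ for $\gamma\in\Phi_I$.

Now suppose $u=\Xi_j(q_jd)^I$ lies in $\mathsf D$, where $d$ divides $b_1\cdots b_j$ in $Z_I$. Then $u\Omega_I=\Omega^{(j)}q_jd$. By Proposition 3.1(3), all poles of $\Omega^{(j)}q_j$ are $I$-walls. Lemma 3.2 therefore lets us cancel the irreducible factors of $d$ one at a time. ∎

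## 4. The poles of the wave operator

### 4.1. Simple roots

Fix $\sigma\in\Sigma$, and let $\sigma^\vee\in R$ be the linear part of $x_\sigma$.

**Lemma 4.1.** *The second order symbol of $C_{-\sigma}$ is not divisible by $\sigma^\vee$.*

*Proof.* Suppose it is. Then $\Omega_{-\sigma}=C_{-\sigma}\ell_\sigma^{-1}$ equals a vector field $\zeta$ of degree $-\sigma$, modulo terms of order $\le0$. For $\xi\in\mathfrak g$, Proposition 3.1(1) gives $\xi_{-\sigma}=[\Omega_{-\sigma},\xi_0]$. So $\xi_{-\sigma}-[\zeta,\xi_0]$ is a vector field of order $\le0$, which means that
$$\xi_{-\sigma}=[\zeta,\xi_0].$$

For $f\in V_\lambda$, let $f'$ be its component of degree $\lambda-\sigma$. We have $(\xi f)'=\xi_0f'+\xi_{-\sigma}\bar f$. Hence $f\mapsto f'-\zeta\bar f$ is a $\mathfrak g$-map from $V_\lambda$ to $e^{\lambda-\sigma}\mathcal O(N)$, where $\mathfrak g$ acts on the target as on $Y$. The weight $\lambda$ does not occur in the target, so $f'=\zeta\bar f$.

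Take $f\in V_\lambda$ and $g\in V_\mu$. Let $h$ and $h_1$ be the components of $fg$ in $V_{\lambda+\mu}$ and $V_{\lambda+\mu-\sigma}$. Then $\bar h=\bar f\bar g$. Comparing terms of degree $\lambda+\mu-\sigma$ gives
$$\zeta(\bar f)\,\bar g+\bar f\,\zeta(\bar g)=\zeta(\bar f\bar g)+\bar h_1.$$
Since $\zeta$ is a derivation, $h_1=0$. Thus $\sigma$ is not a tail, contrary to (F1). ∎

**Proposition 4.2.** *For every $n\ge1$, the term $\Omega_{-n\sigma}$ has a pole along $H=H_{\sigma,n}$.*

*Proof.* Only multiples of $\sigma$ enter (3.2) for $\beta=k\sigma$. The polynomial $\ell_{k\sigma}=k(\sigma,\sigma)(x_\sigma-k)$ restricts to a nonzero constant on $H$ for $0<k<n$.

Suppress the factors $e^{-k\sigma}$, and filter $D(N)\otimes\mathbb C[H]$ by order plus polynomial degree. The associated graded ring is a domain. Every translate of $C_{-i\sigma}$ restricts to an element of filtration degree $\le2$. For $i=1$ this degree is exactly $2$, by Lemma 4.1.

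By induction on $k\le n$, the right side of (3.2) for $z=C$ and $\beta=k\sigma$ has filtration degree exactly $2k$ on $H$. The term with $\beta'=\sigma$ has that degree, and the other terms have degree $\le2k-2$. For $k=n$, the right side is therefore nonzero on $H$, while $\ell_{n\sigma}$ vanishes there. ∎

### 4.2. Reflecting a hyperplane

**Proposition 4.3.** *Suppose $\Sigma=\{\sigma\}$, and put $s=s_\sigma$. Let $H$ be a level set of a rational linear form $y$ with $y(\nu_0)>0$ and $y(s\nu_0)>0$. If $u\in\mathsf D$ and $u\Omega$ vanishes along $H$, then $u\Omega$ vanishes along $s\cdot H$.*

*Proof.* For a global differential operator $u\in D(X)$, put $\theta(u)=\Omega^{-1}u\Omega$. The poles of $\Omega^{\pm1}$, and hence those of $\theta(u)$, are parallel to $H_{\sigma,0}$. Neither $H$ nor $s\cdot H$ is parallel to $H_{\sigma,0}$. Any $u\in\mathsf D$ extends to $X$ after left multiplication by a power of $e^{\nu_0}$. It therefore suffices to prove the assertion for $\theta(u)$, with $u\in D(X)$, in place of $u\Omega$.

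*Step 1: $\theta(u)$ is a finite sum.* Let $V\subset D(X)$ be a finite-dimensional $G$-module containing $u$, and suppose $\theta(u)_\mu\ne0$. After clearing denominators, $\theta(\cdot)_\mu$ gives a nonzero $\mathfrak g$-map $V\otimes\overline V_\lambda\to e^{\lambda+\mu}\mathcal O(N)$ for some $\lambda\in\Lambda^+$. Every highest weight vector of the target has weight $\lambda+\mu$. So $\mu$ is a weight of $V$.

*Step 2: an involution.* Put $E=\theta(D(X))\,F\subset\mathsf D_F$. We claim that the multiplication map $D(X)\otimes_ZF\to E$ is bijective.

Since $R=Z\oplus Zx_\sigma$, we must exclude a relation $\theta(u)=\theta(u')x_\sigma$ with $u'\ne0$. Put $z=x_\sigma^2\in Z$. Square such a relation and apply Proposition 3.1(2). This shows that the symbol of $z^X$ is the square of a rational, hence regular, function on $T^*X^\circ$. That symbol has degrees in $-\mathbb N\sigma$ and leading term $(\sigma^\vee)^2$. Its term of degree $-\sigma$ is then divisible by $\sigma^\vee$.

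On the other hand, the polynomial $C-\frac14(\sigma,\sigma)z$ is invariant under translation by $\sigma$, so it commutes with $\Omega$. Hence $C_{-\sigma}=\frac14(\sigma,\sigma)z_{-\sigma}$. This contradicts Lemma 4.1 and proves the claim.

The operator $\mathrm{ad}\,C^Y$ preserves $E$. In degree $\mu$ it is right multiplication by $C(\lambda+\mu)-C(\lambda)$, and these elements of $F$ are distinct. So $E$ is graded. It follows that $FE\subset E$, and that $E$ is a ring.

By the claim, we may define $s(\theta(u)r)=\theta(u)\,s(r)$ for $r\in F$. This involution is semilinear and commutes with $\mathrm{ad}\,C^Y$, so it sends $E_\mu$ to $E_{s\mu}$. By (3.1) it is a ring automorphism. It fixes $\theta(D(X))$, and in particular the operators $\xi^Y$ for $\xi\in U\mathfrak g$.

*Step 3: a cocycle.* Let $K$ be a hyperplane not parallel to $H_{\sigma,0}$, and write $sK$ for $s\cdot K$. Let $\mathrm{val}_K$ denote the order of vanishing of a homogeneous element along $K$. By (3.1),
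$$\mathrm{val}_K(uu')=\mathrm{val}_{K+\deg u'}(u)+\mathrm{val}_K(u').$$
For $0\ne f\in V_\nu$, we have $\bar f=\theta(f)_\nu\in E$ and $s\bar f=\theta(f)_{s\nu}$. Hence
$$d(K,\nu):=\mathrm{val}_{sK}(s\bar f)\ge0 .$$
This number does not depend on $f$, because $V_\nu$ is simple and $\mathrm{ad}\,\xi^Y$ does not lower valuations. Taking $f=e^\nu$ gives
$$d(K,\nu+\nu')=d(K+\nu',\nu)+d(K,\nu').\tag{4.1}$$
This identity extends $d$ uniquely from $\Lambda^+$ to $\Lambda$. For fixed $\mu$, we have $d(K,\mu)=0$ for all but finitely many $K$.

Suppose $K+\mu=K$. The symmetry of the left side of (4.1) gives $d(K+\mu',\mu)=d(K,\mu)$ for all $\mu'\in\Lambda$. Since $K$ has infinitely many translates, $d(K,\mu)=0$. Consequently, *$d(K,\mu)$ depends only on the hyperplanes $K$ and $K+\mu$.*

Next we show that
$$\mathrm{val}_{sK}(su)\ge\mathrm{val}_K(u)+d(K,\mu)\qquad(0\ne u\in E_\mu).\tag{4.2}$$
After right multiplication by an element of $F$, we may assume that $u\in\mathsf D$ and $\mathrm{val}_K(u)=0$. The ring $\mathsf D$ is generated by functions and the $\xi^Y$. So for some $\nu\in\Lambda^+$ we can write
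$$e^\nu u=\sum_i\bar f_i\,\xi_i^Y,\qquad f_i\in V_{\nu+\mu},\quad\xi_i\in U\mathfrak g.$$
Applying $s$ gives $d(K+\mu,\nu)+\mathrm{val}_{sK}(su)\ge d(K,\nu+\mu)$. By (4.1), this is (4.2).

*Step 4: the cocycle vanishes at $H$.* By hypothesis, there are arbitrarily large positive integers $k,k'$ with $k\,y(\nu_0)=k'\,y(s\nu_0)$. For these, $sH+k\,s\nu_0=sH+k'\nu_0$. Apply (4.2) with $K=sH$ and $u=s(e^{k\nu_0})$. We obtain
$$0\ \ge\ d(H,k\nu_0)+d(sH,k\,s\nu_0)=d(H,k\nu_0)+d(sH,k'\nu_0).$$
Both terms on the right are nonnegative, so $d(H,k\nu_0)=0$.

Given $\nu\in\Lambda^+$, take $k$ so large that $k\nu_0-\nu\in\Lambda^+$. Then (4.1) and nonnegativity give $d(H,\nu)=0$. The same holds for all translates of $H$, so $d(H,\mu)=0$ for every $\mu\in\Lambda$.

Finally, $s$ permutes the components of $\theta(u)$. If they all vanish along $H$, then by (4.2) they all vanish along $sH$. ∎

### 4.3. Proof of Theorem C

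By Proposition 3.1(3), it remains to show that each $H_{\gamma,n}$ is a pole. We use induction on the height of $\gamma$, starting from Proposition 4.2.

If $\gamma$ is not simple, choose $\sigma\in\Sigma$ such that $\gamma'=s_\sigma\gamma$ is positive and has smaller height. Take $I=\{\sigma\}$. By induction, some $\Omega^{(j)}$ has a pole along $H_{\gamma',n}$. Then $j\ge n\eta(\gamma')=n\eta(\gamma)$, so $q_j$ vanishes simply along both $H_{\gamma',n}$ and $H_{\gamma,n}$.

By Proposition 3.3, the element $u=\Xi_jq_j^I$ lies in $\mathsf D$. The series $u\Omega_I=\Omega^{(j)}q_j$ does not vanish along $H_{\gamma',n}=s_\sigma\cdot H_{\gamma,n}$. Both $(\nu_0,\gamma)$ and $(s_\sigma\nu_0,\gamma)=(\nu_0,\gamma')$ are positive. So Proposition 4.3, applied to $\overline X_I$, shows that $\Omega^{(j)}q_j$ does not vanish along $H_{\gamma,n}$ either. Hence $\Omega^{(j)}$ has a pole there. ∎

## 5. Localization and asymptotics

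### 5.1. The upper bound

**Proposition 5.1.** *For every $\mathfrak g$-module $M$, each section of $\ker\kappa_M$ is killed by some $q_k$. If $M$ is $\mathfrak Z$-finite, then $q_c$ kills $\ker\kappa_M\cap(\mathrm{Loc}_{X_I}M)_c$.*

*Proof.* Twisting $M$ by elements of $G$ reduces us to the chart. Let $L$ be the module of sections of $\mathrm{Loc}_{X_I}M$ on $X^\circ$. Substituting $t^\beta=\tau^{\eta(\beta)}$ in $\mathcal N$ gives a module $\mathcal N_\eta=\mathsf D[\tau]\otimes_{U\mathfrak g}M$ with $\mathcal N_\eta/\tau=L$.

A section $\bar v$ of $\ker\kappa_M$ lifts to some $v\in\mathcal N_\eta$ with $\tau^kv=0$. By (3.3) and Proposition 3.3, there is a well-defined $\mathsf D[\tau]$-linear map
$$\mathcal N_\eta\longrightarrow L[\tau]/\tau^{k+1},\qquad u\otimes m\longmapsto\sum_{j\le k}\tau^j\,u\,(\Xi_jq_k^I)\otimes m .$$
It sends $\tau^kv$ to $\tau^k\,\bar v\cdot q_k$. Hence $\bar v\cdot q_k=0$.

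For large $k$, the quotient $q_k/q_c$ lies in $Z_I$ and does not vanish at $c$. It therefore acts invertibly on $(\mathrm{Loc}_{X_I}M)_c$. ∎

### 5.2. Sharpness

For $\lambda\in\mathfrak a^*$, consider the spaces of formal functions at the base point $x_0=(1,1)\in X^\circ$
$$M(\lambda)=e^\lambda\,\mathcal O(N)\otimes\mathbb C[\mathfrak a],\qquad J=e^\lambda\,\mathbb C[\mathfrak a].$$
Here $\mathbb C[\mathfrak a]$ consists of the polynomials in logarithmic coordinates on $A$. Let $\mathfrak g$ act on $M(\lambda)$ by the operators $\xi^Y$.

The subspace $J$ consists of the $N$-invariants, and it is also the generalized $\mathfrak t$-weight space of weight $\lambda$. As an $R$-module, $J$ is the injective hull of the residue field at $\lambda$. Hence $\mathrm{End}_R(J)$ is the completion $\widehat R$ of $R$ at $\lambda$.

Let $M_k\subset M(\lambda)$ be the submodule of logarithmic degree $\le k$. The module $M_0$ has an infinitesimal character, finite-dimensional weight spaces, and weights bounded above. So it has finite length. It follows that each $M_k$ has finite length and is generated by a finite-dimensional $\mathfrak b$-stable subspace. This has two consequences.

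- The sheaf $\mathcal N$ attached to $M_k$ is $\mathcal O$-coherent on the chart, because $B$ is transitive on $X^\circ$. In particular, all the localizations of $M_k$ restrict to vector bundles with connection on $X^\circ$.
- The module $\mathrm{Loc}_XM_k$ is holonomic. Its characteristic variety lies in the union of the conormal bundles of the finitely many $B$-orbits.

Let $p$ be the product of all the factors $x_\gamma-n$, with $\gamma\in\Phi^+$ and $n\in\mathbb Z_{>0}$, that vanish at $\lambda$. Let $p_I$ be the subproduct with $\gamma\in\Phi_I$.

**Lemma 5.2.** *If $m\in J$ and $pm=0$, then $1\otimes m$ vanishes in $(\mathrm{Loc}_XM_k)|_{X^\circ}$ for all large $k$.*

*Proof.* Let $\phi:M(\lambda)\to\widehat{\mathcal O}_{X,x_0}$ be a $\mathfrak g$-map, where $\mathfrak g$ acts on the target by the $\xi^X$. We first show that $\phi(m)=0$.

The two actions agree on $\mathfrak p=\mathrm{Lie}\,P$. The formal functions on which $\mathrm{Lie}\,N$ acts nilpotently and $\mathfrak t$ acts finitely form the space $\bigoplus_{\mu\in\mathfrak a^*}M(\lambda+\mu)$. So $\phi$ is a sum of $\mathfrak p$-maps $\phi_\mu:M(\lambda)\to M(\lambda+\mu)$.

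Each $\phi_\mu$ commutes with the nilpotent part of the action of $\mathfrak t$, which is differentiation on $\mathbb C[\mathfrak a]$. Thus $r\phi_\mu=\phi_\mu\,r(\cdot+\mu)$ for $r\in R$. The matrix entries of $e^{-\mu}\phi_\mu$ with respect to a basis of $\mathcal O(N)$ therefore lie in $\widehat R$.

Every nonzero $\mathfrak p$-submodule of $M(\lambda+\mu)$ contains a nonzero $N$-invariant vector. So $\phi_\mu$ is determined by its restriction to generalized weight $\lambda+\mu$. Consequently $\phi_\mu=0$ unless $-\mu$ is a sum of positive roots of $G$. Also, $\phi_0$ is the action of some $\hat r\in\widehat R$, and $\phi|_J=\hat r$.

The equation $C^X\phi=\phi C^Y$ is the recursion that defines $\Omega$. Nonzero elements of $R$ act surjectively on $M(\lambda)$, so they can be cancelled on the right. By induction, $\phi_{-\beta}=\Omega_{-\beta}\hat r$ after clearing denominators. Hence $a\hat r\in\widehat R$ for every matrix entry $a\in F$ of every term of $\Omega$. By Theorem C, $p$ divides $\hat r$. So $\phi(m)=0$.

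Let $\mathfrak h$ be the stabilizer of $x_0\in X$ in $\mathfrak g$. Evaluation at $x_0$ identifies the maps $\phi$ with the $\mathfrak h$-invariant functionals on $M(\lambda)$. Applying the above to all elements of the finite-dimensional space $Rm$, we get $Rm\subset\mathfrak hM_k$ for large $k$.

The space $Rm$ is $\mathfrak p$-stable, so $1\otimes Rm$ spans a subconnection of $(\mathrm{Loc}_XM_k)|_{X^\circ}$. Its fiber at $x_0$ is the image of $Rm$ in $M_k/\mathfrak hM_k$, which is zero. Hence the subconnection is zero. ∎

**Proposition 5.3.** *Suppose $r\in Z_I$ kills $\ker\kappa_{M_k}\cap(\mathrm{Loc}_{X_I}M_k)_c$ for all $\lambda\in c$ and all $k$. Then $q_c$ divides $r$.*

*Proof.* Fix $\lambda\in c$. The algebra $\mathrm{Lie}\,N$ kills $J$ and generates the vector fields along $N$. Modulo these vector fields, $\mathfrak t$ acts through $\mathfrak a\subset R$. So (2.1) gives
$$(1\otimes m)\cdot r'=1\otimes r'm\qquad(m\in J\cap M_k,\ r'\in Z_I)$$
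in $(\mathrm{Loc}_{X_I}M_k)|_{X^\circ}$. In particular, $1\otimes m$ lies in the summand indexed by $c$.

Let $pm=0$, and take $k$ large. By Lemma 5.2, the homogeneous section $1\otimes m$ of $\mathcal N$ on the chart is torsion. Its restriction to $X_I$ thus lies in $\ker\kappa_{M_k}$. The hypothesis gives $1\otimes rm=0$.

By Proposition 3.1(3), the coefficients of $\Omega_Ip_I$ are regular at $\lambda$. Hence there is a well-defined map
$$\Gamma(X^\circ,\mathrm{Loc}_{X_I}M_k)\longrightarrow\prod_{\mu\in\Lambda}M(\lambda+\mu),\qquad u\otimes m'\longmapsto u\,(\Omega_Ip_I)\,m'.\tag{5.1}$$
The image of $1\otimes rm$ has component $p_Irm$ in $M(\lambda)$. So $p_Ir$ kills every element of $J$ that is killed by $p$. By Matlis duality, $p_Ir\in p\widehat R$.

Thus $r$ is divisible by every resonance factor that vanishes at $\lambda$. Letting $\lambda$ run through $c$ proves the proposition. ∎

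Propositions 5.1 and 5.3 together prove Theorem A.

### 5.3. Case of $\mathrm{SL}_2$

Let $X=\mathrm{SL}_2$, with matrix entries $a,b,c,d$. On the big cell $a\ne0$, put $u=b/a$, $v=c/a$ and $\lambda=a\partial_a$. With a suitable normalization,
$$C^X=\lambda(\lambda+2)+4a^{-2}\partial_u\partial_v,\qquad\Omega=\sum_{n\ge0}a^{-2n}(\partial_u\partial_v)^n\,\frac1{n!\,\lambda(\lambda-1)\cdots(\lambda-n+1)}.$$
The resonant infinitesimal characters are those of the finite-dimensional representations.

The horocycle space $Y$ consists of the matrices of rank one. On $Y$, the function $u$ is left invariant, and the right copy of $\mathfrak{sl}_2$ acts on functions of $u$ through $\partial_u$, $u\partial_u$ and $u^2\partial_u$. Put $V=u^{1/2}\mathbb C[u^{\pm1}]$, a Harish-Chandra module for the diagonal torus, and let $M=\mathbb C\boxtimes V$.

Since $M$ is realized in local holomorphic functions on $Y$, we have $\mathrm{Loc}_YM\ne0$. On the other hand, $\partial_u$ is surjective on $V$, so
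$$\mathrm{Loc}_XM=\mathcal O_X\otimes(V/\mathfrak{sl}_2V)=0 .$$

## 6. Relation to Verdier specialization

### 6.1. General set-up

Let $\mathbb V_\eta\to\mathbb A^1$ be the pullback of $\mathbb V$ along $t^\beta=\tau^{\eta(\beta)}$, and let $\mathcal D_\eta$ be its sheaf of relative differential operators. The special fiber is $X_I$, and its complement is $X\times\mathbb G_m$.

The Euler field $\epsilon$ of $\mathbb G_m$ extends to $\mathbb V_\eta$ and commutes with $U\mathfrak g$ and $Z$. On the chart $X^\circ\times\mathbb A^1$ we have $\epsilon=\delta+\eta$, where $\delta=\tau\partial_\tau$.

For a coherent $\mathcal D_X$-module $\mathcal M$, let $\mathcal M[\tau^{\pm1}]$ be the direct image in $\mathbb V_\eta$ of its pullback to $X\times\mathbb G_m$. A *lattice* is a coherent $\mathcal D_\eta[\epsilon]$-submodule $\mathcal L$ with $\mathcal L[\tau^{-1}]=\mathcal M[\tau^{\pm1}]$. Any two lattices are commensurable.

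The module $\mathcal M$ is *specializable* if there is a lattice $\mathcal L$ such that $\delta$ satisfies, on $\mathcal L/\tau\mathcal L$, a polynomial whose roots have real part in $[0,1)$. This Kashiwara–Malgrange lattice is unique, and it exists when $\mathcal M$ is holonomic [Ka]. By definition, $\Psi_\eta\mathcal M=\mathcal L/\tau\mathcal L$.

### 6.2. Proof of Theorem B

The weights $\lambda\in\mathfrak a^*$ with infinitesimal character $\chi$ form a finite $W$-stable set. So (a) says exactly that no resonance factor vanishes on this set. The equivalence of (a) and (b) now follows from Propositions 5.1 and 5.3. Clearly (c) implies (d).

**(a) implies (c).** Let $Z'$ be the semilocalization of $Z$ at the maximal ideals lying over $\chi$. By (a), every $q_j$ is a unit in $Z_I\otimes_ZZ'$. Put
$$\mathcal B_k=(\mathcal D_\eta/\tau^k)\otimes_ZZ' .$$
This sheaf has a left action of $\mathcal D_\eta$, right actions of $U\mathfrak g$ and $Z'$, and an action of $\epsilon$ by commutator. On the graded piece $\tau^j\mathcal B_{j+1}\cong\mathcal B_1$, the operator $\delta=\epsilon-\eta$ acts as right multiplication by $j-\eta$.

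By (3.3) and Proposition 3.3, right multiplication by $\sum_j\tau^j\Xi_j$ defines a map on the chart
$$\mathcal B_k\longrightarrow\mathcal B_1[\tau]/\tau^k.\tag{6.1}$$
It respects all four actions, where $U\mathfrak g$ and $Z'$ act on the target through $\mathcal B_1$. It is the identity on graded pieces, so it is an isomorphism.

Transport right multiplication by $\eta$ through (6.1). This gives an endomorphism $\tilde\eta$ of $\mathcal B_k$ on the chart that commutes with the four actions and lifts $\eta$.

Such a lift is unique on every open set. Indeed, the leading term of the difference of two lifts is a $Z'$-linear map $\psi:\mathcal B_1\to\tau^j\mathcal B_{j+1}$, with $j\ge1$, that commutes with $\delta$. Thus $\psi\eta=(\eta-j)\psi$. With $b$ and $b_j$ as in Proposition 3.3, we get
$$0=\psi\,b(\eta)=b_j\,\psi .$$
Since $\mathcal B_1$ has no $Z_I$-torsion, $\psi=0$. The lifts on the translates of the chart therefore glue to a global endomorphism $\tilde\eta$, compatibly in $k$.

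Now put $\mathcal N_i=\mathrm{Tor}_i^{U\mathfrak g}(\mathcal D_\eta,M)$. This is a coherent $\mathcal D_\eta$-module with an action of $\epsilon$. The algebra $Z$ acts on it through a finite-dimensional quotient lying over $\chi$. So there are exact sequences
$$0\to\mathcal N_i/\tau^k\to\mathrm{Tor}_i(\mathcal B_k,M)\to\ker(\tau^k\mid\mathcal N_{i-1})\to0 .$$
By (6.1), the map $\mathrm{Tor}_i(\mathcal B_k,M)\to\mathrm{Tor}_i(\mathcal B_1,M)$ is surjective. Hence $\tau^{k-1}$ maps $\ker\tau^k$ onto $\ker\tau$ for every $k$. The torsion in a coherent module is killed by a fixed power of $\tau$, so $\ker\tau=0$. Thus every $\mathcal N_i$ is a lattice in $(L_i\mathrm{Loc}_XM)[\tau^{\pm1}]$, and
$$\mathcal N_i/\tau^k=\mathrm{Tor}_i(\mathcal B_k,M),\qquad\mathcal N_i/\tau=L_i\mathrm{Loc}_{X_I}M .$$

The generalized eigenspaces of $\tilde\eta$ on the quotients $\mathcal N_i/\tau^k$ split the $\tau$-adic completion of $\mathcal N_i$ into finitely many $\mathcal D_\eta[\epsilon]$-submodules $\widehat{\mathcal N}_{i,a}$, with $a\in\mathbb C$. Choose integers $k_a$ with $0\le\mathrm{Re}(k_a-a)<1$. Let $\mathcal L$ be the lattice with completion $\bigoplus_a\tau^{k_a}\widehat{\mathcal N}_{i,a}$.

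On $\mathcal L/\tau\mathcal L$, the generalized eigenvalues of $\delta$ are the numbers $k_a-a$. So $\mathcal L$ is the Kashiwara–Malgrange lattice. Multiplication by $\tau^{-k_a}$ on each summand gives an isomorphism $\mathcal L/\tau\mathcal L\cong\mathcal N_i/\tau$, natural in $M$. This proves (c).

**(d) implies (a).** Suppose a resonance factor vanishes at a weight $\lambda$ with infinitesimal character $\chi$. In the notation of §5.2, $p$ does not divide $p_I$. So there is $m\in J$ with $pm=0$ and $p_Im\ne0$. Take $M=M_k$ with $k$ large. This module is killed by a power of $\ker\chi$, and $\mathrm{Loc}_XM$ is holonomic.

On the chart, $\mathcal N_0=\mathcal D_\eta\otimes_{U\mathfrak g}M$ is $\mathcal O$-coherent. By Lemma 5.2, its section $1\otimes m$ is $\tau$-torsion. By (5.1), the image of this section in the vector bundle $\mathcal N_0/\tau=\mathrm{Loc}_{X_I}M$ is nonzero. So $\mathcal N_0$ has nonzero torsion over the discrete valuation ring at the generic point of $X_I$. It follows that the rank of $\mathrm{Loc}_{X_I}M$ is strictly larger than the generic rank of $\mathcal N_0$.

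The Kashiwara–Malgrange lattice has no $\tau$-torsion and is commensurable with $\mathcal N_0$ modulo torsion. Hence the generic rank of $\Psi_\eta(\mathrm{Loc}_XM)$ equals that of $\mathcal N_0$. The two modules in (d) thus have different ranks. ∎
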